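\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\rsp}{\mathrm{rsp}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for the slack in the computable\\ Lov\'asz local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rumyantsev proved that an effective infinite instance of the Lov\'asz local lemma has a computable solution if the local lemma inequalities hold with computable weights and with a constant factor $1-\eps$ to spare. We allow arbitrary weights and find how much slack is then needed. If the events at distance $n$ from a base event have slack $\eps_n\ge0$ and at most $k_n$ variables, with $\eps_n$ nonincreasing and $k_n$ nondecreasing, then a computable solution is guaranteed exactly when $\sum_n\sqrt{\eps_n+1/k_n}=\infty$. In particular no slack is needed for events of bounded or quadratically growing size, while the unrestricted infinite local lemma is not effectively true. We also prove a version with vanishing slack for Shearer's condition. For maximum degree $d\ge3$ we obtain computable solutions for all $p\le(d-1)^{d-1}/d^d$, including the endpoint. For $d=2$ the endpoint fails.
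\end{abstract}

\section{Introduction}

\subsection{Setting and previous results}

An \emph{effective instance} consists of independent random variables $X_0,X_1,\dots$ and a family of bad events, indexed by a decidable set of integers, with the following properties.
\begin{itemize}
\item The range of $X_t$ is finite. The range and the distribution are computable from $t$.
\item Each event $A$ is determined by the variables with indices in a nonempty finite set $\vbl(A)$. This set and the list of assignments in $A$ are computable from $A$.
\item The set $K_t=\{A:t\in\vbl(A)\}$ is finite, and its list is computable from $t$.
\end{itemize}
Put $p_A=\Pr[A]$. A \emph{solution} is an assignment to all variables that avoids all bad events.

In the \emph{dependency graph}, distinct events $A,B$ are adjacent if $\vbl(A)\cap\vbl(B)\neq\varnothing$. We write $\Gamma(A)$ for the set of neighbours of $A$, and $\Gamma^+(A)=\Gamma(A)\cup\{A\}$. Paths have no repeated vertices, and a \emph{ray} is an infinite path $A_0,A_1,\dots$.

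The local lemma condition with \emph{weights} $x_A\in(0,1)$ and \emph{slack} $\eps_A\in[0,1)$ is
\begin{equation}\label{LLL}
p_A\le(1-\eps_A)\,x_A\prod_{B\in\Gamma(A)}(1-x_B)\qquad\text{for all }A.
\end{equation}
Throughout the paper, $\eps_A$ is a rational number computable from $A$. It may be zero.

With $\eps_A=0$, condition \eqref{LLL} yields a solution, by the local lemma \cite{EL} and compactness. Rumyantsev \cite{R} proved that there is a \emph{computable} solution if the weights are computable and $\eps_A$ is a positive constant; see also Rumyantsev and Shen \cite{RS}. The proof uses the Moser--Tardos algorithm \cite{MT}. Mourad \cite{Mo} proved a lefthanded version, again with constant slack. To my knowledge these are the strongest general results on computable solutions. For one-dimensional problems there are also direct potential arguments, due to Miller \cite{Mi} and to Rosenfeld and Shen \cite{RoS}.

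For finite families in abstract probability spaces, the optimal condition is due to Shearer \cite{Sh}. For a finite set $S$ of events let
\[
Q_S(p)=\sum_{I\subseteq S\text{ independent}}(-1)^{|I|}\prod_{A\in I}p_A ,
\]
where independence refers to the dependency graph. A nonnegative vector $p$ satisfies \emph{Shearer's condition} if $Q_S(p)>0$ for all finite $S$. Kolipaka and Szegedy \cite{KS} extended the Moser--Tardos analysis to this condition. Harvey, Srivastava and Vondr\'ak \cite{HSV} gave a different algorithm for finite instances that satisfy it with uniform slack.

\subsection{New results}

Let $k(A)$ be the least positive integer such that $\Gamma(A)$ is covered by $k(A)$ cliques. It is computable, and
\[
k(A)\le|\vbl(A)|,\qquad k(A)\le\max(1,|\Gamma(A)|).
\]

\begin{theorem}\label{main}
Suppose an effective instance satisfies \eqref{LLL} for some real weights, not necessarily computable. Suppose that every ray $A_0,A_1,\dots$ satisfies
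\begin{equation}\label{ray}
\sum_{n=0}^\infty\sqrt{\eps_{A_n}+\frac1{\max_{i\le n}k(A_i)}}=\infty .
\end{equation}
Then the instance has a computable solution.
\end{theorem}

Constant positive slack implies \eqref{ray}, so this contains Rumyantsev's theorem. If the events have boundedly many variables, or boundedly many neighbours, then \eqref{ray} holds with $\eps_A=0$. For such instances the classical local lemma is effective with no change in its inequalities.

\begin{theorem}\label{shearer}
Suppose that, for an effective instance, the vector $(p_A/(1-\eps_A))_A$ satisfies Shearer's condition, and that $\sum_n\sqrt{\eps_{A_n}}=\infty$ on every ray. Then the instance has a computable solution.
\end{theorem}

The constant-slack case of Theorem~\ref{shearer} is what one would expect from combining \cite{R} with \cite{KS}. The new point is the rate at which the slack may vanish. The next theorem shows that this rate, and the permitted growth of $k$ in Theorem~\ref{main}, are best possible.

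\begin{theorem}\label{sharp}
Let $(\eps_n)$ be a computable nonincreasing sequence of rationals in $[0,1)$, and let $(k_n)$ be a computable nondecreasing sequence of positive integers. Consider the effective instances that satisfy \eqref{LLL} for some weights and have the following property. Each component has a base event such that, for all large $n$, every event $A$ at distance $n$ from it has $\eps_A\ge\eps_n$ and $|\vbl(A)|\le k_n$.

All these instances have computable solutions if and only if
\[
\sum_n\sqrt{\eps_n+1/k_n}=\infty .
\]
\end{theorem}

For example, when the sizes of events are unrestricted, slack of order $1/(n^2\log^2n)$ at distance $n$ suffices, and slack of order $1/(n^2\log^3n)$ does not. With zero slack, events of size $O(n^2\log^2n)$ are allowed, and events of size $n^2\log^3n$ are not. In particular, some effective instance satisfies the classical infinite local lemma (Theorem~1 of \cite{R}) and has no computable solution.

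The symmetric case can be settled completely. Here Rumyantsev's theorem with equal weights covers $p<d^d/(d+1)^{d+1}$.

\begin{theorem}\label{symmetric}
Let $d\ge2$ and $p\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item Every effective instance with maximum degree at most $d$ and all $p_A\le p$ has a computable solution.
\item Either $d\ge3$ and $p\le(d-1)^{d-1}/d^d$, or $d=2$ and $p<1/4$.
\end{enumerate}
\end{theorem}

\paragraph{Lefthanded instances.}
We prove all the positive results in a wider setting. In a \emph{lefthanded} effective instance, an event $A$ may also depend, in a computably given way, on the variables with indices smaller than $\min\vbl(A)$. These variables are not counted in $\vbl(A)$ and create no edges. We then put
\[
p_A=\max\{\Pr[A\mid\sigma]:|\sigma|=\min\vbl(A)\}.
\]
Here $\Pr[A\mid\sigma]$ is the probability of $A$ when the first $|\sigma|$ variables are set to the string $\sigma$ and the others are random. For an ordinary instance this is still $\Pr[A]$. Section~\ref{sec:mourad} shows that, in this form, Theorem~\ref{main} also contains Mourad's computable lefthanded local lemma.

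\paragraph{What is not settled.}
The weights in the counterexample for Theorem~\ref{sharp} depend on the halting problem. I do not know whether \eqref{ray} can be dropped altogether for ordinary instances whose weights are computable.

\paragraph{Method and credit.}
The proofs do not use resampling. We fix the variables one at a time and preserve Shearer's condition, as Harvey, Srivastava and Vondr\'ak \cite{HSV} do for finite instances. They also found that uniform slack $\eps$ gives correlation decay at rate $\sqrt\eps$. Our Lemma~\ref{decay} is a nonuniform estimate of this kind. It has no factor depending on the degrees or on the smallest slack, which is what makes an exact threshold possible.

The tree recursion and the positivity of power series used below are standard \cite{SS,W}. It is known that cliques in a neighbourhood improve the local lemma \cite{BFPS}, and that finite instances have some automatic slack \cite{HV}. The counterexamples combine sinkless orientation \cite{Br}, Shearer's trees \cite{Sh}, and diagonalization in the style of Bean \cite{Be}.

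\section{Ratios and the recursion tree}

The letters $S,F,D$ denote finite sets of events. Limits in $S$ are taken as $S$ increases to the whole family. For $A\in S$ we have $Q_S=Q_{S\setminus\{A\}}-p_AQ_{S\setminus\Gamma^+(A)}$. If $Q_F>0$ for all $F\subsetneq S$, define
\[
r(A,S)=p_A\frac{Q_{S\setminus\Gamma^+(A)}}{Q_{S\setminus\{A\}}}
=1-\frac{Q_S}{Q_{S\setminus\{A\}}}.
\]
Then $Q_S>0$ if and only if $r(A,S)<1$. Let $B_1,\dots,B_m$ be the neighbours of $A$ in $S$, in the order of their indices, and let $S_j=S\setminus\{A,B_1,\dots,B_{j-1}\}$. Telescoping gives
\begin{equation}\label{rec}
r(A,S)=p_A\prod_{j=1}^m\frac1{1-r(B_j,S_j)}.
\end{equation}

\begin{lemma}\label{basic}
Condition \eqref{LLL} implies Shearer's condition. If $p$ satisfies Shearer's condition, then:
\begin{enumerate}
\item[(a)] so does every $p'$ with $0\le p'\le p$;
\item[(b)] $r(A,S)$ is nondecreasing in $S$, and so is $Q_{S\setminus D}/Q_S$ for each fixed $D$;
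\item[(c)] the function $L(A,S)=-\log(1-r(A,S))$ satisfies, for $A\in F\subseteq S$ and $A\notin D$,
\[
0\le L(A,S\setminus D)-L(A,F\setminus D)\le L(A,S)-L(A,F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{LLL}, induction on $|S|$ using \eqref{rec} gives $r(A,S)\le x_A<1$, and hence $Q_S>0$.

The same induction shows that decreasing $p$ does not increase any $r(A,S)$. This proves (a). Removing $B$ from $S$ has the same effect as setting $p_B=0$, so $r(A,S)$ is nondecreasing in $S$. For $D=\{C_1,\dots,C_l\}$ we have
\begin{equation}\label{tele}
\log\frac{Q_{S\setminus D}}{Q_S}=\sum_{j:\,C_j\in S}L\bigl(C_j,S\setminus\{C_1,\dots,C_{j-1}\}\bigr).
\end{equation}
The terms are nonnegative and nondecreasing in $S$, which proves (b).

For (c), write
\[
r(A,S)=p_A\exp\sum_jL(B_j,S_j),\qquad L(A,S)=\sum_{n\ge1}\frac{r(A,S)^n}{n}.
\]
By induction, on the box $0\le p'\le p$ the function $L(A,S)$ is the sum of a convergent power series in $(p'_B)_{B\in S}$ with nonnegative coefficients. The right side of (c) is the sum of the monomials that involve some event outside $F$. The middle expression is the sum of those among them that involve no event of $D$.
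\end{proof}

Unfolding \eqref{rec} gives a finite rooted tree $T(A,S)$. Its root is $(A,S)$, the children of the root are the pairs $(B_j,S_j)$, and so on. A node $u=(A_u,S_u)$ has \emph{label} $A_u$. We abbreviate $p_{A_u},x_{A_u},\eps_{A_u}$ to $p_u,x_u,\eps_u$. The labels along a downward path form a path in the dependency graph.

\section{From computable ratios to a computable solution}

Under Shearer's condition put $r_A=\lim_Sr(A,S)\in[0,1]$.

\begin{proposition}\label{criterion}
Suppose a lefthanded effective instance satisfies Shearer's condition. If the reals $r_A$ are uniformly computable and each is less than $1$, then the instance has a computable solution.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit $w(D)=\lim_SQ_{S\setminus D}(p)/Q_S(p)$ is finite and computable from $D$.}

The numbers $L(A,F)$ are computable and increase to the computable number $-\log(1-r_A)$. Given $A$ and a rational $\delta>0$, we can therefore find $F\ni A$ such that $L(A,S)-L(A,F)<\delta$ for all $S\supseteq F$. By Lemma~\ref{basic}(c), for any $D\not\ni A$ the number $L(A,F\setminus D)$ is within $\delta$ of $\lim_SL(A,S\setminus D)$. Now apply \eqref{tele}.

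\medskip\noindent
\emph{Step 2: a computable potential.}

Let $\sigma$ assign values to $X_0,\dots,X_{t-1}$, and let $D_t=K_0\cup\dots\cup K_{t-1}$. Put $p^\sigma_A=\Pr[A\mid\sigma]$ for $A\in D_t$, and $p_A^\sigma=p_A$ otherwise. The dependency graph is kept unchanged. As $a$ runs over the values of $X_t$, the definitions give
\begin{equation}\label{update}
p_A^{\sigma a}=p_A^\sigma\quad(A\notin K_t),\qquad
\sum_a\Pr[X_t=a]\,p_A^{\sigma a}\le p_A^\sigma\quad(A\in K_t).
\end{equation}
Group the independent sets according to their intersection $I$ with $D_t$, and write $\Gamma(I)=\bigcup_{A\in I}\Gamma(A)$. This gives
\[
M(\sigma):=\lim_S\frac{Q_S(p^\sigma)}{Q_S(p)}
=\sum_{I\subseteq D_t\text{ independent}}(-1)^{|I|}\,w\bigl(D_t\cup\Gamma(I)\bigr)\prod_{A\in I}p_A^\sigma .
\]
Thus $M(\sigma)$ is a real number computable from $\sigma$.

\medskip\noindent
\emph{Step 3: extending by one value.}

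Call $\sigma$ \emph{good} if $p^\sigma$ satisfies Shearer's condition and $M(\sigma)>0$. The empty string is good. Let $\sigma$ be good, of length $t$, and let $K=K_t$. Since $K$ is a clique, for every $S$ we have
\begin{equation}\label{clique}
Q_S(p^{\sigma a})=Q_{S\setminus K}(p^\sigma)-\sum_{A\in K\cap S}p_A^{\sigma a}\,Q_{S\setminus\Gamma^+(A)}(p^\sigma).
\end{equation}
The same identity holds with $\sigma$ in place of $\sigma a$. By \eqref{update}, the average of $Q_S(p^{\sigma a})$ over $a$ is therefore at least $Q_S(p^\sigma)$. Hence the average of $M(\sigma a)$ is at least $M(\sigma)$, and $M(\sigma a)>0$ for some $a$. We find such an $a$ by approximating all the numbers $M(\sigma a)$ in parallel.

For any such $a$, divide \eqref{clique} by $Q_{S\setminus K}(p^\sigma)>0$. The result is
\[
1-\sum_{A\in K\cap S}p_A^{\sigma a}\,\frac{Q_{S\setminus\Gamma^+(A)}(p^\sigma)}{Q_{S\setminus K}(p^\sigma)} .
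\]
This is nonincreasing in $S$, by Lemma~\ref{basic}(b) for $p^\sigma$. It is positive for all large $S$, because $M(\sigma a)>0$. So it is positive for all $S$, and $\sigma a$ is good.

We obtain a computable sequence all of whose prefixes are good. Fix an event $A$. A long enough prefix $\sigma$ decides $A$, so $p_A^\sigma\in\{0,1\}$. Since $1-p_A^\sigma=Q_{\{A\}}(p^\sigma)>0$, the sequence avoids $A$.
\end{proof}

\section{Decay under nonuniform slack}

Assume Shearer's condition, and write $b_u=r(A_u,S_u)$ for a node $u$ of $T(A,S)$. A \emph{majorant} on this tree consists of numbers $y_u\in[0,1)$ and $s_u\ge0$ such that
\[
y_u\ge e^{s_u}p_u\prod_{c\text{ child of }u}\frac1{1-y_c}\qquad\text{for all }u.
\]
The \emph{length} of a downward path $u_0,\dots,u_j$ is $\sum_{i<j}\sqrt{s_{u_i}}$.

Let $F_n$ be the ball of radius $n$ about $A$ in the dependency graph, and let $S\supseteq F_n$. Define \emph{truncated values} by $a_u=0$ at depth $n$, and by $a_u=p_u\prod_c(1-a_c)^{-1}$ at smaller depths. By induction, $a_u\le b_u\le y_u$. The trees $T(A,S)$ and $T(A,F_n)$ have the same shape and labels down to depth $n$, so they have the same truncated values. Consequently
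\begin{equation}\label{trunc}
a_{\rm root}\le r(A,F_n).
\end{equation}

\begin{lemma}\label{decay}
Let $S\supseteq F_n$ and $\ell\ge0$. Suppose $T(A,S)$ has a majorant for which every path from the root to depth $n$ has length at least $\ell$. Then
\[
r(A,S)\le(1-\theta)\,r(A,F_n)+\theta,\qquad\text{where }\theta=\frac3{3+\ell^2}.
\]
\end{lemma}

\begin{proof}
We prove the following claim by induction from the bottom up. Let $u$ have depth at most $n$, and let $z\ge0$. If all paths from $u$ down to depth $n$ have length at least $\sqrt3\,z$, then
\begin{equation}\label{claim}
b_u\le\frac{z^2a_u+y_u}{1+z^2}.
\end{equation}
The lemma follows by taking $u$ to be the root and $z=\ell/\sqrt3$, and using \eqref{trunc} and $y_u<1$.

At depth $n$ we must have $z=0$, and \eqref{claim} says $b_u\le y_u$. At a smaller depth put
\[
t=\max\bigl(0,\,z-\sqrt{s_u/3}\bigr),\qquad\lambda=\frac1{1+t^2}.
\]
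Every child $c$ satisfies the hypothesis of the claim with $t$ in place of $z$. By induction and the weighted AM--GM inequality,
\[
1-b_c\ge(1-\lambda)(1-a_c)+\lambda(1-y_c)\ge(1-a_c)^{1-\lambda}(1-y_c)^\lambda .
\]
Taking the product over the children, if there are any, we get
\begin{equation}\label{geo}
b_u\le a_u^{1-\lambda}\bigl(e^{-s_u}y_u\bigr)^\lambda ,
\end{equation}
with the convention $0^0=1$.

If $t=0$, then $z^2\le s_u$. So $b_u\le e^{-s_u}y_u\le y_u/(1+z^2)$, which gives \eqref{claim}.

If $t>0$, the AM--GM inequality gives
\[
\frac{z^2a_u+y_u}{1+t^2}=(1-\lambda)\frac{z^2}{t^2}a_u+\lambda y_u
\ge\Bigl(\frac zt\Bigr)^{2(1-\lambda)}a_u^{1-\lambda}y_u^\lambda .
\]
In view of \eqref{geo}, it remains to show that
\[
(1+t^2)\log\frac{1+z^2}{1+t^2}-2t^2\log\frac zt\le s_u .
\]
Since $1-1/v\le\log v\le v-1$ for $v>0$, the left side is at most
\[
z^2-t^2-2t^2\Bigl(1-\frac tz\Bigr)=(z-t)^2\,\frac{z+2t}{z}\le3(z-t)^2=s_u.\qedhere
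\]
\end{proof}

\begin{corollary}\label{complete}
Suppose a lefthanded effective instance satisfies Shearer's condition. Let $W$ be a computable real function on the finite paths of the dependency graph that is nondecreasing under extension and unbounded along every ray. Suppose every tree $T(A,S)$ has a majorant for which each downward path from the root has length at least $W$ of its sequence of labels. Then the instance has a computable solution.
\end{corollary}

\begin{proof}
Fix $A$ and a positive integer $\ell$. The paths from $A$ with $W\le\ell$ form a finitely branching tree with no infinite branch. By K\"onig's lemma this tree is finite. So for some $n$, all paths from $A$ with $n$ edges have $W>\ell$, and such an $n$ can be found by search. Lemma~\ref{decay} gives
\[
r(A,F_n)\le r_A\le(1-\theta)\,r(A,F_n)+\theta<1,\qquad\theta=3/(3+\ell^2).
\]
Thus $r_A<1$, and we have computed $r_A$ to within $\theta$. Proposition~\ref{criterion} applies.
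\end{proof}

The majorants are used only in the analysis. They need not be computable.

\section{Proofs of Theorems \ref{main} and \ref{shearer}}

\begin{proof}[Proof of Theorem~\ref{shearer}]
By Lemma~\ref{basic}(a), $p$ satisfies Shearer's condition. Let $y_u$ be the ratio $r(A_u,S_u)$ for the vector $(p_A/(1-\eps_A))_A$. Since $1/(1-\eps)\ge e^\eps$, the recursion \eqref{rec} shows that this is a majorant with $s_u=\eps_u$. Apply Corollary~\ref{complete} with $W(A_0,\dots,A_n)=\sum_{i<n}\sqrt{\eps_{A_i}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Shearer's condition holds by Lemma~\ref{basic}. Fix a tree $T(A,S)$. We obtain a majorant by slightly increasing some of the weights. For a node $u$ let
\[
\rho_u=\sum_{B\in\Gamma(A_u)\setminus S_u}x_B .
\]
The children of $u$ are labelled by the events of $\Gamma(A_u)\cap S_u$. So \eqref{LLL} and the inequality $1-v\le e^{-v}$ give
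\begin{equation}\label{start}
x_u\ge e^{\eps_u+\rho_u}\,p_u\prod_{c}\frac1{1-x_c}.
\end{equation}
Let $\bar k_u$ be the largest value of $k$ among the labels on the path from the root to $u$, including both ends. Put $\tau_u=1/(8\bar k_u)$. Then $\tau_c\le\tau_u\le1/8$ for every child $c$ of $u$.

Call $u$ \emph{light} if $\rho_u<\tau_u$ and $x_u<\tau_u$. Call it \emph{exceptional} if $\rho_u<\tau_u$ and $x_u\ge\tau_u$. Define
\[
y_u=\begin{cases}e^{\tau_u}x_u&\text{if $u$ is light},\\ x_u&\text{otherwise},\end{cases}
\qquad
s_u=\begin{cases}\eps_u&\text{if $u$ is exceptional},\\ \eps_u+\tau_u/2&\text{otherwise}.\end{cases}
\]
For light $u$ we have $e^{\tau_u}-1\le\frac87\tau_u$ and $y_u\le\frac17$. In particular all $y_u$ are less than $1$. We now check the majorant inequality at a node $u$.

Cover $\Gamma(A_u)$ by $k(A_u)$ cliques. Consider the light children of $u$ whose labels lie in one of these cliques. If there are any, let $c$ be the last of them. The labels of the earlier ones are adjacent to $A_c$ and do not belong to $S_c$. So these children, including $c$, have total weight at most $\rho_c+x_c<2\tau_u$. Summing over the cliques,
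\[
\sum_{c\text{ light child of }u}x_c\le2\tau_uk(A_u)\le\frac14 .
\]
For a light child $c$,
\[
\log\frac{1-x_c}{1-y_c}\le\frac{y_c-x_c}{1-y_c}\le2\tau_cx_c\le2\tau_ux_c .
\]
Hence replacing every $x_c$ by $y_c$ multiplies the product in \eqref{start} by at most $e^{\tau_u/2}$. If $u$ is not exceptional, then either $y_u=e^{\tau_u}x_u$ or $\rho_u\ge\tau_u$. In both cases \eqref{start} gives the majorant inequality.

If $u$ is exceptional, then every child $c$ has $\rho_c\ge x_u\ge\tau_u\ge\tau_c$, because $A_u\in\Gamma(A_c)\setminus S_c$. So no child is light, and \eqref{start} again gives the majorant inequality. Moreover, no child is exceptional.

Now take a downward path $u_0,\dots,u_n$ from the root, with labels $A_0,\dots,A_n$. No two consecutive nodes are exceptional, so
\[
\sqrt{s_{u_{i-1}}}+\sqrt{s_{u_i}}\ge\sqrt{\tau_{u_i}/2}=\tfrac14\,\bar k_{u_i}^{-1/2}.
\]
The length of the path is therefore at least
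\[
W(A_0,\dots,A_n)=\max\Bigl\{\sum_{i<n}\sqrt{\eps_{A_i}},\ \ \frac18\sum_{1\le i<n}\bigl(\max_{j\le i}k(A_j)\bigr)^{-1/2}\Bigr\}.
\]
By \eqref{ray}, $W$ is unbounded along every ray. Corollary~\ref{complete} completes the proof.
\end{proof}

\section{Sharpness: proof of Theorem \ref{sharp}}

Suppose first that the series diverges. A ray $A_0,A_1,\dots$ eventually leaves every ball about the base event. Also $A_n$ is at distance at most $n+n_0$ from the base event, where $n_0$ is the distance of $A_0$. So for some constant $C\ge1$ and all large $n$,
\[
\eps_{A_n}\ge\eps_{n+n_0},\qquad\max_{i\le n}k(A_i)\le Ck_{n+n_0}.
\]
Thus \eqref{ray} holds, and Theorem~\ref{main} applies.

Now suppose that the series converges. We construct an ordinary effective instance in the given class that has no computable solution. Its variables are bits with rational probabilities, and its dependency graph is a forest.

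\paragraph{Parameters.}
Choose computable positive rationals $h_n$, for $n\ge2$, such that
\[
\sum_nh_n<\infty,\qquad h_n\le2h_{n+1},\qquad h_n^2\ge2\eps_n+16/k_{n-2}.
\]
For example, take a rational $g_n$ between $\sqrt{2\eps_n+16/k_{n-2}}$ and twice this number, and let $h_n=\sum_{j=2}^n2^{j-n}g_j$. Fix $m\ge3$ with $\sum_{n\ge m-1}h_n\le1/12$. For $n\ge m-1$ we then have $k_n\ge16$ and $\eps_n\le1/2$. For these $n$ define
\[
d_n=k_n-1,\qquad c_n=\frac{h_n(1-2h_n)}{h_{n+1}(1+h_{n+1})},\qquad q_{n+1}=\frac{c_n}{c_n+d_n}.
\]
Then $0<c_n\le2$ and $q_{n+1}\le4/k_n$. A large integer $N$ will be fixed at the end.

\paragraph{The instance.}
Let $\varphi_0,\varphi_1,\dots$ be the partial computable functions. For each $i$ we build one component, starting from the following tree. Its top vertex, the \emph{hub}, is at level $m$. The hub has $N$ children, at level $m+1$, numbered $0,\dots,N-1$. Each vertex at a level $n>m$ has $d_n$ children.

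If $\varphi_i(i)$ halts after exactly $s$ steps with an output $j<N$, we \emph{cut} the subtree of the $j$th child of the hub: we delete its vertices at levels greater than $m+1+s$.

Every vertex $u$ at a level $n>m$ has a bit $X_u$ with $\Pr[X_u=1]=q_n$. The bits of deleted vertices occur in no event. The bad events are as follows.
\begin{itemize}
\item For each remaining vertex $u$ below the hub: $X_u=1$, and $X_c=0$ for all children $c$ of $u$. At a leaf this is just $X_u=1$.
\item For the hub: $X_c=0$ for all its children $c$.
\end{itemize}
Finally, attach to the hub a path of $m$ empty events, using a new dummy bit for each edge. The far end of this path is the base event, so that level equals distance from the base event.

The dependency graph is the forest just described. The instance is effective, because any given number of levels of component $i$ can be determined by running $\varphi_i(i)$ for a known number of steps. An event at a level $n>m$ has at most $k_n$ variables, and we give it slack $\eps_n$. All other events get slack $0$.

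\paragraph{There is no computable solution.}
Given a solution, let $f(i)$ be the least $j$ such that the $j$th child of the $i$th hub has bit $1$. Such a $j$ exists because the hub event is avoided. In a cut subtree all bits are $0$, by induction from the leaves. Hence $f(i)\ne\varphi_i(i)$ whenever $\varphi_i(i)$ is defined. So $f$ is not computable, and neither is the solution.

\paragraph{The weights.}
Put $R_{m+1}=1/2$ and $R_{n+1}=R_n+4h_n+2h_{n+1}$. Then $1/2\le R_n\le1$ for all $n>m$. Let $z_n^+=h_n$ and $z_n^-=-R_nh_n$. We claim that both sequences satisfy
\begin{equation}\label{ric}
h_n^2+c_n(z_{n+1}+z_{n+1}^2)\le z_n-z_n^2\qquad(n>m).
\end{equation}
For $z^+$ this is an equality. For $z^-$ we have
\begin{align*}
c_n\bigl(z^-_{n+1}+(z^-_{n+1})^2\bigr)
&=-h_nR_{n+1}(1-2h_n)\frac{1-R_{n+1}h_{n+1}}{1+h_{n+1}}\\
&\le-h_nR_{n+1}(1-2h_n)(1-h_{n+1})^2\\
&\le-h_n(R_{n+1}-2h_n-2h_{n+1})=-h_nR_n-2h_n^2 .
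\end{align*}
Since $R_n\le1$, this gives \eqref{ric}.

Let $x_n^\pm=q_n(1+z_n^\pm)$. An event at a level $n>m$ gets weight $x_n^+$ if it lies in a cut subtree, and $x_n^-$ otherwise. Each hub gets weight $q_m$. The empty events get weight $1/2$, and they satisfy \eqref{LLL} trivially.

Consider an event at a level $n>m$ that is not a leaf. Let $z$ be the sequence used in its subtree, and let $x'$ be the weight of its parent. The event has probability $q_n(1-q_{n+1})^{d_n}$, and
\[
\frac{1-q_{n+1}(1+z_{n+1})}{1-q_{n+1}}=1-\frac{c_nz_{n+1}}{d_n}.
\]
So \eqref{LLL} for this event is equivalent to
\begin{equation}\label{logs}
-\log(1-\eps_n)-\log(1-x')-d_n\log\Bigl(1-\frac{c_nz_{n+1}}{d_n}\Bigr)\le\log(1+z_n).
\end{equation}
We have $x'\le2q_{n-1}\le8/k_{n-2}\le1/2$. Hence the first two terms total at most $2\eps_n+16/k_{n-2}\le h_n^2$. Recall that $\log(1+v)\ge v-v^2$ for $|v|\le1/2$. As $c_n\le d_n$, the third term is at most $c_n(z_{n+1}+z_{n+1}^2)$. The right side is at least $z_n-z_n^2$. Thus \eqref{logs} follows from \eqref{ric}.

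At a leaf the third term is absent and $z_n=h_n$. There it suffices that $h_n^2\le h_n-h_n^2$, which is true.

At most one subtree of each hub is cut. So \eqref{LLL} holds at every hub provided that
\[
(1-q_{m+1})^N\le\tfrac12\,q_m(1-x_{m+1}^+)(1-x_{m+1}^-)^{N-1}.
\]
Since $x^-_{m+1}<q_{m+1}$, this holds for large $N$. No other parameter depends on $N$, so the proof is complete. \qed

\section{Bounded degree: proof of Theorem \ref{symmetric}}

Write $p^*=(d-1)^{d-1}/d^d=\max_{0\le q\le1}q(1-q)^{d-1}$.

\paragraph{The case $d\ge3$, $p\le p^*$.}
A node of $T(A,S)$ other than the root has at most $d-1$ children. Induction using \eqref{rec} gives $b_u\le1/d$ at these nodes. At the root it gives
\[
r(A,S)\le p^*(1-1/d)^{-d}=\frac1{d-1}<1 .
\]
So Shearer's condition holds, and $r_A<1$.

Let $\delta_0=1$ and $\delta_{j+1}=1-e^{-\delta_j}$. This computable sequence decreases to $0$. Let $S\supseteq F_n$, and consider the values truncated at depth $n$. We claim that $a_u\ge(1-\delta_j)b_u$ at depth $n-j\ge1$. This is clear for $j=0$. If it holds for a child $c$ with the value $j$, then
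\[
\frac{1-a_c}{1-b_c}\le1+\frac{\delta_jb_c}{1-b_c}\le e^{\delta_j/(d-1)}.
\]
Multiplying over at most $d-1$ children gives $a_u\ge e^{-\delta_j}b_u=(1-\delta_{j+1})b_u$, which proves the claim. The root has at most $d\le2(d-1)$ children, so by \eqref{trunc},
\[
r(A,F_n)\le r_A\le e^{2\delta_{n-1}}r(A,F_n).
\]
Thus the $r_A$ are uniformly computable, and Proposition~\ref{criterion} applies.

\paragraph{The case $d=2$, $p<1/4$.}
For the constant vector $1/4$, the same induction gives $b_u<1/2$ below the root and $r(A,S)<1$ at the root. So this vector satisfies Shearer's condition. By Lemma~\ref{basic}(a), Theorem~\ref{shearer} applies with a constant positive slack.

\paragraph{The case $d=2$, $p=1/4$.}
Given a $2$-regular graph, orient each edge by a fair bit. For each vertex, let the bad event be that the vertex is a sink. These events have probability $1/4$ and two neighbours each.

For each $i$ take two bi-infinite paths, each with one marked edge. Suppose $\varphi_i(i)$ halts after exactly $s$ steps with an output in $\{0,1,2,3\}$. Read the output as an orientation of the two marked edges. In each path, shorten the half-line towards which the marked edge would point to its first $s+1$ vertices. Then join the two new end vertices by a new edge. We reserve a bit for every potential edge, and the resulting instance is effective.

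The segment between the marked edges now has $2s+2$ vertices and $2s+1$ edges. If both marked edges point into it, then it contains a sink. So for every $i$, a solution orients the $i$th pair of marked edges differently from $\varphi_i(i)$. No solution is computable.

\paragraph{The case $p>p^*$.}
Here Shearer's trees give a finite instance with no solution at all. We may assume that $p$ is rational and less than $1$. Put $q_0=p$, and $q_{j+1}=\min\{1,p/(1-q_j)^{d-1}\}$ as long as $q_j<1$. Since $q_{j+1}\ge\min\{1,(p/p^*)q_j\}$, we reach $q_H=1$ for some $H\ge1$.

Take the complete $(d-1)$-ary tree of height $H$. A vertex at height $j<H$ gets a bit that equals $1$ with probability $q_j$. Its bad event is that its own bit is $1$ and the bits of all its children are $0$. The bad event of the root is that the bits of all its children are $0$. All probabilities are at most $p$, and all degrees are at most $d$. Avoiding the events below the root forces all bits to be $0$, and then the root event occurs. \qed

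\section{Mourad's theorem as a special case}\label{sec:mourad}

In the setting of \cite{Mo}, the distributions are rational, and each event $A$ depends on a finite set $V(A)$ of variables with a distinguished subset $\rsp(A)$. Events are adjacent if their sets $\rsp$ meet. All these data are computable. Each variable lies in finitely many sets $\rsp(A)$, and these can be listed. There is a computable order $\prec$ of type $\omega$ on the events such that:
\begin{enumerate}
\item[(i)] if $B\prec C\prec A$ and $A$ is adjacent to $B$, then $A$ is adjacent to $C$;
\item[(ii)] if $A\prec B$ are not adjacent, then $\rsp(B)\cap V(A)=\varnothing$.
\end{enumerate}
The probability of $A$, given any values of the variables in $V(A)\setminus\rsp(A)$, is assumed to be at most the right side of \eqref{LLL}, with constant positive slack. The conclusion is that a computable solution exists.

We turn such a system into a lefthanded effective instance. Delete all values of probability zero. Give fixed values to the variables that lie in no set $\rsp(A)$, and remove them from the sets $V(A)$. Events with $\rsp(A)=\varnothing$ are empty and can be discarded.

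Let $l(A)$ be the $\prec$-least element of $\Gamma^+(A)$, and let $J_A$ be the order interval $[l(A),A]$. By (i), $J_A\subseteq\Gamma^+(A)$. It follows that distinct events whose intervals meet are adjacent. Define
\[
\pos(v)=\max\{l(B):v\in\rsp(B)\},\qquad \vbl(A)=\{v\in V(A):\pos(v)\succeq l(A)\}.
\]
Then $\rsp(A)\subseteq\vbl(A)$. If $v\in V(A)\cap\rsp(B)$, then by (ii) either $B\preceq A$ or $B$ is adjacent to $A$. In both cases $l(B)\preceq A$. Hence $\pos(v)\in J_A$ for every $v\in\vbl(A)$. So the sets $\vbl(A)$ define the same graph as the sets $\rsp(A)$. Also, all events with $v\in\vbl(A)$ lie in $\Gamma^+(\pos(v))$, so they can be listed.

It remains to order the variables. Write $u\to v$ if $u\in V(A)\setminus\vbl(A)$ and $v\in\vbl(A)$ for some $A$. This implies $\pos(u)\prec\pos(v)$, so the relation is well founded. Each variable has a computable finite list of immediate predecessors. By K\"onig's lemma it has finitely many ancestors, and they can be computed. We can therefore enumerate the variables computably so that $u$ precedes $v$ whenever $u\to v$.

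This gives a lefthanded effective instance. Each $p_A$ is an average of the conditional probabilities bounded in the hypothesis. So \eqref{LLL} holds with constant positive slack, and Theorem~\ref{main} gives a computable solution.

\end{document}
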